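# What remains of the vortex fugacity expansion in the two-dimensional random phase XY model?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the XY model with random phases, the expansion in the vortex fugacity $Y$ has infrared divergences at all high orders, however weak the disorder. Mudry and Wen traced them to operators with negative scaling dimensions and concluded that the expansion is non-analytic. We determine what replaces it. We study the interacting lattice vortex gas in infinite volume, at weak disorder $g$ and temperatures $T/J$ below a constant times $\sqrt g$. We prove that the quenched free energy is a polynomial in $Y^2$ followed by a singular term $Y^{2\nu}$. We obtain the exponent $\nu$ and the nonzero amplitude exactly. The singular term can occur at arbitrarily high order. A random fugacity changes its amplitude but not its exponent.

## I. INTRODUCTION

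The $n$th order of perturbation theory around a random critical point probes the $n$th moment of a broadly distributed weight. High orders may therefore diverge with the system size even for weak disorder. Such divergences can signal an instability. They can also mean that a few rare regions have been expanded outside their radius of convergence. Perturbation theory does not say how large their true effect is.

The standard example is the XY model $H=-J\sum_{\langle ij\rangle}\cos(\phi_i-\phi_j-A_{ij})$ with independent Gaussian phases of variance $g$. In the Gaussian approximation its vortices form a Coulomb gas in a logarithmically correlated potential [1]. We study this gas with unit charges, on a square torus of side $L=2^j$. Put $K=J/T$ and $s=gK$. On neutral charge distributions define
$$Q=4\pi^2K(-\Delta)^{-1},\qquad Q(m,m')=m\cdot Qm',\qquad Q(m)=Q(m,m).$$
Let $V$ be a centered Gaussian field with covariance $sQ$. Let $\xi_x\in(0,1]$ be i.i.d. and independent of $V$. The fugacity at $x$ is $Y\xi_x$, and the choice $\xi\equiv1$ is allowed. With $z=Y^2$,
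$$Z=\sum_{m_x\in\{0,\pm1\},\ \sum m_x=0}z^{|m|/2}\,\xi^m\,e^{V\cdot m-Q(m)/2},\qquad p_L(z)=L^{-2}\,\mathbb E\ln Z. \tag{1.1}$$
Here $|m|$ is the number of vortices and $\xi^m=\prod_{m_x\ne0}\xi_x$. The $q$th moment of the weight of one dipole of length $r$ scales as $r^{-\zeta(q)}$, where
$$\zeta(q)=2\pi Kq(1-sq).$$

Rubinstein, Shraiman and Nelson [1] kept only $q=1$. Korshunov [2] noticed that $\zeta(n)$ becomes negative for large $n$. Mudry and Wen [3] showed to fourth order that these dimensions enter the scaling equations, and argued that the same happens at every order. They also showed that a random fugacity generates all the corresponding operators. They concluded that the fugacity expansion is non-analytic, but did not determine the singularity.

Later work argued that rare frozen dipoles leave the ordered phase intact [4–7], and simulations agree [8]. The closest work to ours is that of Tang [5]. He divided the plane into independent cells holding at most one dipole each, and used a random energy approximation inside each cell. In the frozen regime he found a pair density that is a fractional power of the fugacity. Carpentier and Le Doussal [7] followed the full distribution of fugacities in a renormalization group treatment. These treatments are not rigorous. To our knowledge the singularity of the interacting gas has not been determined, in particular when it lies beyond the leading order.

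## II. RESULTS

Let $\nu$ be the larger root of $\zeta(\nu)=2$:
$$\nu=\frac{1+\sigma}{2gK},\qquad \sigma=\sqrt{1-4g/\pi}.$$
Let $G(x)$ be the energy $\frac12Q(\delta_0-\delta_x)$ of a dipole on $\mathbb Z^2$. It is known [9] that
$$G(x)=2\pi K(\ln|x|_2+c_0)+O(|x|^{-2}),\qquad c_0=\gamma_{\rm Euler}+\tfrac32\ln2 .$$
Let $X$ be the Gaussian field on $\mathbb Z^2$, independent of $\xi$, with $X_0=0$, $\mathbb EX_a=-s\nu G(a)$ and $\operatorname{Var}(X_a-X_{a'})=2sG(a-a')$. Define
$$\mathcal R=\mathbb E\Big[\Big(\sum_a\xi_ae^{X_a}\Big)^{\nu};\ X_a\le0\ \text{for all }a\Big],\qquad \mathcal C=\frac{e^{-2c_0}\,\mathcal R^2}{K\sigma\nu}.$$
Let $p(z)$ denote either $\limsup_Lp_L(z)$ or $\liminf_Lp_L(z)$.

**Theorem.** *There is an absolute constant $\varepsilon_0>0$ such that the following holds whenever $g\le\varepsilon_0$ and $gK^2\ge1/\varepsilon_0$. One has $0<\mathcal C<\infty$. There are real numbers $c_n$, the same for both choices of $p$, such that as $z\downarrow0$*
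$$p(z)=\sum_{1\le n<\nu}c_nz^n+\begin{cases}\Big(\dfrac{\pi\,\mathcal C}{\sin\pi\nu}+o(1)\Big)z^\nu,&\nu\notin\mathbb N,\\[3mm] \big((-1)^{\nu-1}\mathcal C+o(1)\big)\,z^\nu\ln(1/z),&\nu\in\mathbb N.\end{cases}$$

We stress three points.

1. The statement is non-perturbative, and the volume is sent to infinity first. The free energy has a Taylor expansion in $z$ to every order below $\nu$ and to no order $n\ge\nu$.
2. All orders $n\ge\nu$ are replaced by a single term that vanishes with $z$. This includes the infinitely many orders $n>1/s$ with negative dimensions. The law of the random fugacity enters this term only through $\mathcal R$.
3. The hypothesis allows arbitrarily weak disorder and arbitrarily low temperature. Within it, $\nu\approx1/(gK)$ takes every positive value.

The criterion $\zeta=2$ differs from the criterion $\zeta=4$ of [3] because a polarizability carries an extra factor $r^2$. The theorem concerns the free energy. It does not prove quasi-long-range order, and it does not cover small $gK^2$.

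The shape of the result recalls the Derrida–Hilhorst singularity of the random field Ising chain [10]. The constant $\mathcal R$ is a lattice analog of the Liouville reflection coefficient. We obtain it by localizing at a high point of the field, an idea taken from Rhodes and Vargas [11].

Section III decomposes the gas into polymers. Section IV estimates their random weights. Section V treats a gas whose weights are capped, and Section VI compares it with (1.1). Two technical proofs are placed in the appendices.

## III. DECOMPOSITION OF THE GAS

### A. Scales

Fix a small $z$. We estimate $p_L(z')$ for all $0\le z'\le z$, using scales that depend on $z$ only:
$$\lambda=\ln(1/z),\qquad q_0=\min\Big(1,\frac1{2s}\Big),\qquad \ell=z^{-2\nu-2},\qquad n_0=\Big\lceil\frac{5\nu+3}{q_0}\Big\rceil,$$
$$\kappa=\frac{10^{-4}q_0}{1+\nu},\qquad\epsilon=\frac{\kappa}{4\nu+4},\qquad z_1=z^{1-\epsilon},\qquad\theta=z^\epsilon,\qquad t_0=\theta/z_1 .$$
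Let $D$ be the largest power of two not exceeding $z^{-q_0/100}$. Then
$$D\le z^{-1/100},\qquad D\le z^{-1/(200s)},\qquad 1/(2s)\le\nu\le1/s. \tag{3.1}$$
The hypothesis of the theorem is used in the following form:
$$K,\quad 1/g,\quad Kq_0,\quad Ksq_0^2=\min\big(gK^2,1/(4g)\big)\quad\text{all exceed a large absolute constant.} \tag{3.2}$$
Constants $C,c$ may depend on $K$ and $g$. All estimates hold for small $z$, uniformly in $L\ge\ell^2$. Distances are measured in the maximum norm.

Let $Q'=4\pi^2K(-\Delta+\ell^{-2})^{-1}$. On neutral distributions,
$$Q''=Q-Q'=4\pi^2K\,\Pi\,(-\Delta)^{-1},\qquad\Pi=\ell^{-2}(-\Delta+\ell^{-2})^{-1}.$$
We write $V=V'+V''$, with independent terms of covariances $sQ'$ and $sQ''$.

### B. Polymers

Join two vortices if their distance is at most $D$. The signed connected components are called *polymers*. Two polymers are *compatible* if their distance exceeds $D$. Configurations correspond one to one to compatible sets of polymers. At most $(CD^2)^n$ polymers with $n$ vortices contain a given site.

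A polymer is *regular* if it is neutral and has at most $n_0$ vortices. Its *anchor* is the lowest of its leftmost sites.

Tile the torus by blocks $B$ of side $D$. The regular polymers anchored in $B$ form two *families*:

- $\mathcal D_B$ consists of the *special* dipoles. These have length at most $D^{1/2}$, and both ends lie at distance at least $D^{3/4}$ from the complement of $B$.
- $\mathcal O_B$ consists of all the others.

No two polymers anchored in the same block are compatible.

For dipoles $\gamma=\delta_x-\delta_y$ and $\gamma'=\delta_{x'}-\delta_{y'}$ of lengths $r,r'\le D$, put $h=\max(|x-x'|,|y-y'|)$. The pair is *near* if $h\le10\max(r,r')$, and *far* otherwise. Finally, for a function $\psi$ define
$$\|\psi\|_*^2=\sum_B\ \max_{\gamma\in\mathcal D_B\cup\mathcal O_B}(\gamma\cdot\psi)^2 .$$

**Lemma 1.** *Let $\gamma,\gamma'$ be regular polymers anchored $j$ blocks apart, and let $\rho$ be any charge distribution. The constant $c_*>0$ below is absolute.*

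(a) *$|Q'(\gamma,\gamma')|\le C\lambda$. If $\gamma$ and $\gamma'$ are compatible, then*
$$|Q'(\gamma,\gamma')|\le C\,\frac{\operatorname{diam}\gamma}{D}\,\frac{e^{-cjD/\ell}}{(1+j)^2}.$$
*The sum of this bound over all blocks is at most $C\lambda\operatorname{diam}\gamma/D$.*

(b) *$\|\psi\|_*^2\le CD\|\nabla\psi\|^2$ and $\|Q'\rho\|_*^2\le C\lambda Q'(\rho)$.*

(c) *If $\omega$ is a compatible set of regular polymers at distance more than $D$ from the support of $\rho$, then*
$$\sum_{\gamma\in\omega}(D/\operatorname{diam}\gamma)^2\,Q'(\gamma,\rho)^2\le CQ'(\rho).$$

(d) *If the vector field $P$ has $\ell^1$ norm at most $M$ on each block, then $Q''(\nabla^*P)\le CMD^{-2}\|P\|_1$.*

(e) *If a configuration $b$ has $N$ charged polymers with at most $n_0$ vortices each, then $Q'(b)\ge N(c_*K\ln D-C)$.*

(f) *A near pair of dipoles satisfies $Q'(\gamma-\gamma')\ge c_*K\ln(1+h)-C$. A far pair satisfies $|Q'(\gamma,\gamma')|\le C$.*

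The proof is in Appendix A.

## IV. BROADLY DISTRIBUTED WEIGHTS

For a regular polymer put
$$u_\gamma=e^{V'\cdot\gamma-Q'(\gamma)/2},\qquad w_\gamma=\xi^\gamma u_\gamma\le u_\gamma .$$
Then $\mathbb Eu_\gamma^q=e^{-q(1-sq)Q'(\gamma)/2}$. In particular $\mathbb Eu_\gamma^{1/s}=1$. For a dipole of length $r$ we have $\mathbb Eu_\gamma^q\le Cr^{-\zeta(q)}$. We write
$$W_B=\sum_{\gamma\in\mathcal D_B}w_\gamma,\qquad U_B=\sum_{\gamma\in\mathcal O_B}z_1^{|\gamma|/2}w_\gamma .$$

### A. Pairs of heavy dipoles

A given dipole has at most $C(1+h)^3$ partners at a given value of $h$. We can therefore fix $c_1>0$ with $\sum_{\gamma'}c_1(1+h)^{-6}\le1$. Call a pair of dipoles, possibly equal, *$t$-heavy* if
$$\min(u_\gamma,u_{\gamma'})\ge c_1t(1+h)^{-6}.$$

**Lemma 2.** *Let $\mathcal S$ be a set of dipoles anchored within distance $CD$ of some block. Let $t\ge z^{-0.95}$ and $1/(2s)\le q\le1/s$.*

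(a) *The expected number of far pairs in $\mathcal S$ with $\min(u_\gamma,u_{\gamma'})\ge tD^{-7}$ is at most $t^{-1.8/s}$.*

(b) *The expected number of $t$-heavy pairs in $\mathcal S$ with $h\ge H$ is at most*
$$C(1+H)^{-10}\,t^{-q}\sum_{\gamma\in\mathcal S}\mathbb Eu_\gamma^q+t^{-1.8/s}. \tag{4.1}$$
*For $H=0$ this also bounds $\mathbb P(\sum_{\mathcal S}u_\gamma>t)$.*

*Proof.* For a far pair, $\mathbb E(u_\gamma u_{\gamma'})^{1/s}=e^{Q'(\gamma,\gamma')/s}\le C$. There are at most $CD^8$ pairs. By Markov's inequality and (3.1), the number in (a) is at most
$$CD^{8+14/s}t^{-2/s}\le Cz^{-0.18/s}t^{-2/s}\le t^{-1.8/s}.$$
This covers the far pairs in (b) as well. For near pairs we use the Gaussian identity
$$\mathbb E(u_\gamma u_{\gamma'})^{q/2}=\big(\mathbb Eu_\gamma^q\,\mathbb Eu_{\gamma'}^q\big)^{1/2}\,e^{-sq^2Q'(\gamma-\gamma')/8}.$$
We have $sq\ge1/2$ and $Kq\ge1/(2g)$. By Lemma 1(f) and (3.2), the last factor is therefore at most $C(1+h)^{-6q-14}$. Bound the geometric mean by the arithmetic mean, apply Markov's inequality and sum over pairs. This gives (4.1).

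If $\sum_{\mathcal S}u_\gamma>t$, the dipole with the largest $u$ belongs to a $t$-heavy pair, by the choice of $c_1$. ∎

Taking $q=\nu$, for which $\mathbb Eu_\gamma^\nu\le Cr^{-2}$, gives
$$\mathbb P(W_B>t)\le C\lambda D^2t^{-\nu}\qquad(t\ge z^{-0.95}). \tag{4.2}$$
The exact tail is derived in Appendix B.

**Proposition 3.** *We have $0<\mathcal C<\infty$. Uniformly for $t_0\le t\le z^{-2}$,*
$$\mathbb P(W_B>t)=(\mathcal C+o(1))\,D^2\,t^{-\nu}.$$

### B. All other large weights are rarer

**Lemma 4.** *For $v\ge1$,*
$$\mathbb P(U_B>vz^{2\kappa})\le D^2z^{\nu+2\kappa}v^{-1/(2s)}.$$
*For distinct blocks $B,B'$ within distance $CD$ of each other,*
$$\mathbb P(z_1W_B>z^{2\kappa},\ z_1W_{B'}>z^{2\kappa})\le z^{\nu+2\kappa}.$$

*Proof.* Split $\mathcal O_B$ into a bounded number of parts. For the parts made of dipoles we apply Lemma 2 with $t\ge cvz^{3\kappa-1}$.

*Dipoles of length at most $D^{1/2}$.* These have only $CD^{7/4}$ possible anchors. With $q=\nu$, the first term in (4.1) is at most $C\lambda D^{7/4}z^{\nu-3\kappa\nu}v^{-\nu}$.

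*Longer dipoles.* Take $q=3/(4s)$, so that $\zeta(q)=3\pi/(8g)\ge2+1/g$. By (3.2),
$$\sum\mathbb Eu_\gamma^q\le CD^2D^{-1/(2g)}\le D^2z^{1/s}.$$
The first term in (4.1) is then at most $D^2z^{1.7/s}v^{-q}$. In both cases the second term is at most $z^{1.7/s}v^{-1.8/s}$.

*Polymers with $n$ vortices, $4\le n\le n_0$.* One of at most $(CD^2)^n$ polymers must satisfy $z_1^{n/2}u_\gamma\ge cvz^{2\kappa}(CD^2)^{-n}$. Since $\mathbb Eu_\gamma^{1/s}=1$, this has probability at most
$$CD^{2n}\big(D^{2n}z_1^{n/2}z^{-2\kappa}/v\big)^{1/s}\le z^{1.7/s}v^{-1/s}.$$

Each of these bounds is smaller than the claimed one by a positive power of $z$.

For the second claim, take the dipole with the largest $u$ in each of $\mathcal D_B$ and $\mathcal D_{B'}$. The two form a far pair, and each has $u\ge z^{3\kappa-1}/(CD^4)$. Apply Lemma 2(a). ∎

Call $B$ *hot* if $W_B>t_0$, and let $\mathcal H$ be the set of hot blocks. By (4.2),
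$$\mathbb E|\mathcal H|\le C\lambda L^2z^{\nu-\kappa/2}. \tag{4.3}$$
A hot block $B$ is *clean* if every family other than $\mathcal D_B$ within $n_0+3$ blocks of $B$ has total weight $\sum z_1^{|\gamma|/2}w_\gamma\le z^{2\kappa}$. Since $\theta>z^{2\kappa}$, clean hot blocks are more than $n_0+3$ blocks apart.

By Lemma 4, a block is hot and not clean with probability at most $CD^2z^{\nu+2\kappa}$. Integrating the minimum of this bound and (4.2) against $dt/t$ gives
$$\mathbb E\big[\ln(W_B/t_0);\ B\text{ hot and not clean}\big]\le C\lambda D^2z^{\nu+2\kappa}. \tag{4.4}$$

## V. THE CAPPED GAS

Given activities $\alpha_\gamma$, let $Z[\alpha]$ be the partition function of compatible sets $\omega$ of regular polymers with pair interaction $Q'(\gamma,\gamma')$. We identify $\omega$ with its charge distribution. The *capped gas* $Z_{\rm cap}(z')$ has activities
$$\alpha_\gamma=z'^{\,|\gamma|/2}w_\gamma\times\begin{cases}\min(1,t_0/W_B),&\gamma\in\mathcal D_B,\\ \min(1,\theta/U_B),&\gamma\in\mathcal O_B.\end{cases}$$
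For complex $|z'|\le z_1$, each family has total activity $\sum|\alpha_\gamma|\le\theta$, whatever the disorder.

We use Theorem 2.1 of Poghosyan and Ueltschi [12] in the following form. Suppose that a pair interaction $\Phi$, possibly equal to $+\infty$, gives every $n$-tuple an energy at least $-\beta n$. Suppose also that
$$e^{1+2\beta}\sum_{\gamma'}|\alpha_{\gamma'}|\,|e^{-\Phi(\gamma,\gamma')}-1|\le1\quad\text{for all }\gamma.$$
Then the cluster expansion of $\ln Z[\alpha]$ converges absolutely, and $|\partial\ln Z/\partial\alpha_\gamma|\le e^{1+2\beta}$.

**Lemma 5.** *There is $\Omega=e^{C\sqrt\lambda}$ with the following properties.*

(a) *If each family has total activity at most $z^{\epsilon/2}$, then $\ln Z[\alpha]$ is analytic and $|\partial\ln Z/\partial\alpha_\gamma|\le\Omega$.*

(b) *Suppose the activities are nonnegative, with totals at most $z^{\epsilon/2}/2$. Let $1_\gamma$ be the indicator that $\gamma$ is present, and $\pi_\gamma=\langle1_\gamma\rangle$. Then $\pi_\gamma\le\Omega\alpha_\gamma$ and $\sum_{\gamma'}|\langle1_\gamma;1_{\gamma'}\rangle|\le2\Omega\alpha_\gamma$. Consequently*
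$$\Big|\Big\langle\sum f_\gamma1_\gamma\,;\sum f'_\gamma1_\gamma\Big\rangle\Big|\le2\Omega\Big(\sum\alpha_\gamma f_\gamma^2\Big)^{1/2}\Big(\sum\alpha_\gamma f_\gamma'^2\Big)^{1/2}. \tag{5.1}$$

(c) *Let $\bar m=\langle\omega\rangle$ in the capped gas, with $0\le z'\le z$. Fix $\xi$ and write $V'=(sQ')^{1/2}\eta$, with $\eta$ a standard Gaussian vector. Then $\psi\cdot\bar m$ is an odd function of $\eta$ with Lipschitz constant at most $z^{\epsilon/2}\|\psi\|_*$.*

*Proof.* (a) Split a compatible set of $n$ polymers at random into parts $\omega_1$ and $\omega_2$, by independent fair coins. Its pair energy is twice the mean of $Q'(\omega_1,\omega_2)$. By Lemma 1(c) and 1(a),
$$|Q'(\omega_1,\omega_2)|\le C\sqrt{n\,Q'(\omega_2)}\le Cn\sqrt\lambda .$$
Thus we may take $\beta=C\sqrt\lambda$. By Lemma 1(a), the sum in the convergence criterion is at most $C\lambda z^{\epsilon/2}$. The criterion therefore holds for small $z$.

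(b) We have $\pi_\gamma=\alpha_\gamma\partial_\gamma\ln Z$. Multiply each $\alpha_{\gamma'}$ by $1\pm\tau$, with arbitrary signs and complex $|\tau|\le1$. Cauchy's estimate in $\tau$ gives $\sum_{\gamma'}\alpha_{\gamma'}|\partial_\gamma\partial_{\gamma'}\ln Z|\le\Omega$. This is the bound on truncated correlations, and (5.1) follows by the Schur test.

(c) Each family is invariant under $\gamma\to-\gamma$, so $\bar m$ is odd in $V'$. Vary $V'$ in a direction $\varphi$. The derivative of $\ln\alpha_\gamma$ is at most $2\max|\gamma'\cdot\varphi|$ in modulus, where the maximum runs over the family of $\gamma$. By (5.1), the derivative of $\psi\cdot\bar m$ is at most $C\Omega\theta\|\psi\|_*\|\varphi\|_*$. For a unit variation of $\eta$, Lemma 1(b) gives $\|\varphi\|_*^2\le C\lambda$. ∎

We shall combine (c) with Gaussian concentration. A centered function $F(\eta)$ with Lipschitz constant $\Lambda$ satisfies $\mathbb EF^2\le\Lambda^2$ and $\mathbb Ee^{qF}\le e^{q^2\Lambda^2/2}$.

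## VI. NON-ANALYTICITY OF THE FREE ENERGY

The true gas differs from the capped gas by a sum of independent contributions from the hot blocks.

**Proposition 6.** *Uniformly for $0\le z'\le z$,*
$$p_L(z')=L^{-2}\,\mathbb E\ln Z_{\rm cap}(z')+I(z')+O(z^{\nu+\kappa}),$$
*where*
$$I(z')=D^{-2}\,\mathbb E\Big[\ln\frac{1+z'W_B}{1+z't_0};\,W_B>t_0\Big]=D^{-2}\int_{t_0}^\infty\frac{z'\,\mathbb P(W_B>t)}{1+z't}\,dt .$$

### A. Upper bound

*Step 1: screening the interaction.* Since $|m_x|\le1$, completing the square gives
$$V''\cdot m-\tfrac12Q''(m)\le\tfrac12V''\cdot(Q''+\ell^{-1})^{-1}V''+L^2/(2\ell).$$
In Fourier space $Q''(k)\le C\ell^{-2}|k|^{-4}$. The mean of the right side is therefore at most
$$C\sum_{k\ne0}\min(1,\ell^{-1}|k|^{-4})+L^2/(2\ell)\le CL^2\ell^{-1/2}=CL^2z^{\nu+1}.$$
At this cost we replace $(Q,V)$ by $(Q',V')$. We also drop the neutrality constraint.

*Step 2: capping.* Write a configuration as $\omega+b$, where $b$ collects the polymers that are not regular. Let $E$ be the total pair energy of those pairs of polymers in which at least one member is a special dipole of a hot block. By Lemma 1(a) and 1(c),
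$$|E|\le C\lambda D^{-1/2}|\mathcal H|+CD^{-1/2}\sqrt{|\mathcal H|\,Q'(b)}\le z^{2\kappa}\big(|\mathcal H|+Q'(b)\big).$$
Replace $-E$ by this upper bound. The special dipoles of hot blocks now interact only through the hard core.

For a hot block $B$, write the resulting sum as $Z_0+Z_1$, where $Z_1$ collects the configurations that contain a member of $\mathcal D_B$. Then $Z_1\le z'W_BZ_0$. Capping multiplies $Z_1$ by $t_0/W_B$, and
$$\frac{Z_0+Z_1}{Z_0+Z_1t_0/W_B}\le\frac{1+z'W_B}{1+z't_0}.$$
Cap the hot blocks one after another, and then restore $E$ at the same cost as before.

A configuration contains at most one member of $\mathcal O_B$. Capping this family therefore costs at most a factor $\max(1,U_B/\theta)$. By Lemma 4 and (4.3),
$$p_L(z')\le I(z')+L^{-2}\,\mathbb E\ln\sum_bz^{|b|/2}e^{V'\cdot b-(1/2-2z^{2\kappa})Q'(b)}Z_{\rm cap}^{\,b}+O(z^{\nu+\kappa}). \tag{6.1}$$
Here $Z_{\rm cap}^{\,b}$ is the capped partition function restricted to $\omega$ compatible with $b$, with the extra factor $e^{-Q'(\omega,b)}$.

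*Step 3: the response to $b$.* Put $f_\gamma=-Q'(\gamma,b)$ if $\gamma$ is compatible with $b$ and $|Q'(\gamma,b)|\le\sqrt\lambda$. Put $f_\gamma=0$ otherwise. By Lemma 1(c), the polymers of $\omega$ with $|Q'(\gamma,b)|>\sqrt\lambda$ contribute at most $CQ'(b)/\sqrt\lambda$ to $|Q'(\omega,b)|$. Hence
$$Z_{\rm cap}^{\,b}\le e^{CQ'(b)/\sqrt\lambda}\,Z[\alpha e^f].$$
By Lemma 1(b), $\sum_\gamma\alpha_\gamma Q'(\gamma,b)^2\le C\theta\lambda Q'(b)$. Taylor's formula and (5.1), applied to the activities $\alpha e^{\tau f}$ with $0\le\tau\le1$, give
$$\ln Z[\alpha e^f]\le\ln Z_{\rm cap}+\sum_\gamma\pi_\gamma f_\gamma+o(1)\,Q'(b).$$
The polymers incompatible with $b$ have total activity at most $C\theta|b|$. Use $|x|\le1+x^2$ for these polymers, and $|x|\le x^2$ for those with $|Q'(\gamma,b)|>\sqrt\lambda$. This gives
$$\Big|\sum_\gamma\pi_\gamma f_\gamma+Q'(\bar m,b)\Big|\le C\Omega\theta\big(|b|+\lambda Q'(b)\big).$$
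Altogether, with a deterministic $o(1)$,
$$\ln\big(Z_{\rm cap}^{\,b}/Z_{\rm cap}\big)\le-Q'(\bar m,b)+o(1)\big(|b|+Q'(b)\big).$$

*Step 4: summing over $b$.* Fix $\xi$. By Lemmas 5(c) and 1(b), the function $F_b=V'\cdot b-Q'(\bar m,b)$ is centered, with squared Lipschitz constant at most $(s+o(1))Q'(b)$. For positive $x_b$ and $q_0\le1$,
$$\mathbb E\ln\sum_b x_b\le q_0^{-1}\ln\sum_b\mathbb Ex_b^{q_0}.$$
Since $sq_0\le1/2$, Gaussian concentration shows that the mean logarithm in (6.1) exceeds $\mathbb E\ln Z_{\rm cap}$ by at most
$$q_0^{-1}\ln\sum_b(4z)^{q_0|b|/2}e^{-q_0Q'(b)/5}.$$
Each polymer of $b$ either has more than $n_0$ vortices or is charged. By Lemma 1(e), the last expression is at most
$$CL^2\sum_{n\ge1}(CD^2z^{q_0/2})^n\big(1_{n>n_0}+CD^{-c_*Kq_0/5}\big).$$
Now $CD^2z^{q_0/2}\le z^{0.4q_0}$. Moreover $D^{-c_*Kq_0/5}\le z^{2/s}\le z^{2\nu}$, because $Ksq_0^2$ is large. The sum is therefore $O(L^2z^{2\nu})$, and the upper bound follows.

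### B. Lower bound

By convexity, $\mathbb E\ln Z$ can only decrease if we drop $V''$. We keep $Q=Q'+Q''$.

Let $\mathcal H_0$ be the set of clean hot blocks. Let $\mathcal N$ consist of the regular polymers anchored within $n_0+3$ blocks of some $B\in\mathcal H_0$, other than the members of $\mathcal D_B$. We keep only configurations of regular polymers outside $\mathcal N$; all of these are neutral. We also cap every family except the $\mathcal D_B$ with $B\in\mathcal H_0$.

Such a configuration has the form $\omega_0+\omega_1$, where $\omega_1$ selects at most one special dipole in each block of $\mathcal H_0$. These choices are unconstrained. If $\omega_1$ is replaced by any other choice $\tilde\omega_1$, Lemma 1(a) shows that the $Q'$ pair energy changes by at most $z^{2\kappa}|\mathcal H|$. Lemma 1(d) gives
$$\tfrac12Q''(\omega_0+\omega_1)\le Q''(\omega_0+\tilde\omega_1)+Q''(\omega_1-\tilde\omega_1)\le Q''(\omega_0+\tilde\omega_1)+z^{2\kappa}|\mathcal H| .$$

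Let the subscript "del" refer to the capped gas with $\mathcal N$ deleted. Sum over $\omega_1$ with the true activities and over $\tilde\omega_1$ with the capped ones. The restricted sum is then seen to be at least
$$e^{-2z^{2\kappa}|\mathcal H|}\ \prod_{B\in\mathcal H_0}\frac{1+z'W_B}{1+z't_0}\ \cdot Z_{\rm del}\,\big\langle e^{-Q''(\omega)}\big\rangle_{\rm del}. \tag{6.2}$$

The total activity of $\mathcal N$ is at most $Cz^{2\kappa}|\mathcal H|$. Scale these activities down to zero and apply Lemma 5(b) along the way. This gives
$$\ln\frac{Z_{\rm cap}}{Z_{\rm del}}+\sum_\gamma|\pi_\gamma-\pi_\gamma^{\rm del}|\le C\Omega z^{2\kappa}|\mathcal H| .$$
Every regular polymer can be written as $\nabla^*P_\gamma$ with $\|P_\gamma\|_1\le CD$ (Appendix A). Lemma 1(d) with $M=CD$ therefore gives
$$Q''(\bar m_{\rm del}-\bar m)\le C\Omega z^{2\kappa}|\mathcal H| .$$

It remains to bound the fluctuations. By Lemmas 5 and 1(b), the thermal covariance of $\omega$ in the deleted gas is at most $CD(-\Delta)$ as a quadratic form. The same bound holds for the disorder covariance of the centered field $\bar m$. Since
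$$\operatorname{tr}Q''(-\Delta)\le4\pi^2KL^2\,\Pi(0)\le CL^2\lambda\ell^{-2},$$
we obtain
$$\mathbb E\langle Q''(\omega)\rangle_{\rm del}\le CL^2D\lambda\ell^{-2}+C\Omega z^{2\kappa}\,\mathbb E|\mathcal H| .$$

Take the logarithm of (6.2), apply Jensen's inequality to the thermal average, and average over the disorder. By (4.3), all error terms are $O(L^2z^{\nu+\kappa})$. By (4.4), restoring the hot blocks that are not clean costs no more than this. Proposition 6 is proved. ∎

### C. Proof of the theorem

By Lemma 5(a), $L^{-2}\mathbb E\ln Z_{\rm cap}(z')$ is analytic and bounded by 1 for $|z'|\le z_1$. On $[0,z]$ it therefore equals its Taylor polynomial of degree $\lceil(\nu+1)/\epsilon\rceil$, up to $O(z^{\nu+1})$.

For $I$, let $k=\lceil\nu\rceil-1$ and use
$$\frac{z'}{1+z't}=\sum_{n=1}^k(-1)^{n-1}z'^nt^{n-1}+(-1)^k\frac{z'^{k+1}t^k}{1+z't}.$$
By (4.2), the first $k$ terms integrate to a polynomial in $z'$. In the last term, the range $t>z^{-2}$ contributes $O(\lambda z^{2\nu-k})=o(z^\nu)$. On $[t_0,z^{-2}]$ we use Proposition 3.

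*If $\nu\notin\mathbb N$*, then $zt_0\to0$ shows that the last term contributes
$$(-1)^k\,\mathcal C\,z'^\nu\int_0^\infty\frac{x^{k-\nu}}{1+x}\,dx+o(z^\nu)=\frac{\pi\,\mathcal C}{\sin\pi\nu}\,z'^\nu+o(z^\nu).$$

*If $\nu\in\mathbb N$*, first replace $(1+z't)^{-1}$ by $(1+z't)^{-1}-1_{t\le1/z}$. This changes $I$ by a multiple of $z'^\nu$. The new integrand has absolute integral $O(z^\nu)$, so Proposition 3 gives
$$(-1)^{\nu-1}\,\mathcal C\,z'^\nu\ln(z/z')+o(z^\nu).$$

All the polynomial coefficients above converge as $L\to\infty$ at fixed $z$. Indeed, the law of $V'$ on finite sets converges. Dominated convergence applies by (4.2) and by the exponential decay in Lemma 1(a).

Let $F(z')$ be $p(z')$ minus the singular term of the theorem, taken without its $o(1)$. We have shown that there are polynomials $\mathcal P_z$ of bounded degree, the same for both choices of $p$, such that
$$\sup_{0\le z'\le z}|F(z')-\mathcal P_z(z')|=o(z^\nu).$$

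We finish with a standard dyadic (Campanato) argument. Compare $\mathcal P_z$ and $\mathcal P_{z/2}$ on $[0,z/2]$, for $z=2^{-j}$. Their $n$th coefficients differ by $o(z^{\nu-n})$. Summing over $j$ gives three cases.

- For $n<\nu$, the $n$th coefficient converges to a limit $c_n$, with error $o(z^{\nu-n})$. The constant term tends to $p(0)=0$.
- For $n>\nu$, the coefficient is $o(z^{\nu-n})$.
- For $n=\nu$, it is $o(\ln(1/z))$.

Evaluating $\mathcal P_z$ on $[z/2,z]$ proves the theorem. ∎

## VII. CONCLUSIONS

The fugacity expansion is non-analytic, as Mudry and Wen argued, but at low temperature its failure is mild and can be computed. The singularity comes from rare dipoles whose two ends sit at extreme points of the potential. Their weights have the tail $\mathcal Ct^{-\nu}$ per site. Each contributes $\ln(1+zt)$ to the free energy, and the divergent orders result from expanding this logarithm where $zt$ is large. Interactions between dipoles leave both the exponent and the amplitude unchanged.

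Two questions remain open here. First, when $gK^2$ is small, Step 4 fails, because charged polymers would have to be followed to scales much larger than $D$. Second, we expect the scaling exponents of correlation functions to have a similar singularity at the larger root of $\zeta=4$. We have not proved this.

## APPENDIX A: ELECTROSTATIC ESTIMATES

We prove Lemma 1. We use the following standard bounds. They are obtained by integrating the lattice heat kernel and its differences [9] against $e^{-t/\ell^2}$:
$$Q'(\delta_x-\delta_y)=2G(x-y)+O(\lambda D^2\ell^{-2})\qquad(|x-y|\le CD), \tag{A1}$$
$$|\nabla\nabla Q'(x)|\le\frac{Ce^{-c|x|/\ell}}{(1+|x|)^2},\qquad0\le\Pi(x)\le\frac C{\ell^2}\Big(1+\ln_+\frac\ell{1+|x|}\Big)e^{-c|x|/\ell}. \tag{A2}$$

Route the charges of a regular polymer along a spanning tree whose links have length at most $D$. This gives $\gamma=\nabla^*P_\gamma$, where $|P_\gamma|\le C$ and $\|P_\gamma\|_1\le C\operatorname{diam}\gamma$. The support of $P_\gamma$ lies within distance $D/2+1$ of $\gamma$.

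(a) For $j>2n_0+3$, apply (A2) to $P_\gamma$ and $P_{\gamma'}$. For smaller $j$, use (A1), neutrality and the asymptotics of $G$. If the polymers are compatible, all their mutual distances lie between $D$ and $CD$.

(b) The first bound follows from $(\gamma\cdot\psi)^2=(P_\gamma\cdot\nabla\psi)^2$ and the Cauchy–Schwarz inequality. For the second, choose the maximizing polymer in each block. By (a), the $Q'$ Gram matrix of these polymers has row sums at most $C\lambda$. Its norm is therefore at most $C\lambda$, which is the claim.

(c) The function $\psi=Q'\rho$ solves $(-\Delta+\ell^{-2})\psi=0$ within distance $D$ of $\gamma$. The squares of the components of $\nabla\psi$ are therefore subharmonic there. By the mean value inequality, $|\nabla\psi|$ on the support of $P_\gamma$ is at most $C/D$ times the $\ell^2$ norm of $\nabla\psi$ on the $D$-neighborhood of $\gamma$. These neighborhoods have bounded overlap, and $\|\nabla\psi\|^2\le4\pi^2KQ'(\rho)$.

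(d) In Fourier space,
$$Q''(\nabla^*P)\le4\pi^2K\,P\cdot\Pi P\le C\|P\|_1\,\|\Pi*|P|\|_\infty .$$
By (A2), the maxima of $\Pi$ over the blocks of any translated tiling sum to at most $CD^{-2}$.

(e) Let $\rho$ be integer valued. Call $(k,S)$, with $1\le2^k\le D$, a *shell* if $S\subset\operatorname{supp}\rho$ has nonzero total charge, diameter at most $2^k$, and distance more than $2^{k+3}$ from the rest of the support.

To each shell attach a test function. It equals the sign of the charge of $S$ within distance $2\cdot2^k$ of a chosen point of $S$, and decreases linearly to zero at distance $3\cdot2^k$. Its gradient lives at distance between $2^k$ and $3\cdot2^k$ from $\operatorname{supp}\rho$. The gradients of different shells therefore have bounded overlap.

If there are $N'$ shells, the sum $\psi$ of these functions satisfies $\rho\cdot\psi\ge N'$ and $\|\nabla\psi\|^2+\ell^{-2}\|\psi\|^2\le C_0N'$, with $C_0$ absolute. Hence
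$$Q'(\rho)\ge4\pi^2K\,\frac{(\rho\cdot\psi)^2}{\|\nabla\psi\|^2+\ell^{-2}\|\psi\|^2}\ge\frac{4\pi^2K}{C_0}N'. \tag{A3}$$

Consider a set of $n$ sites. For all but $2n^2$ values of $k$, no mutual distance lies in $(2^k,2^{k+3}]$. For each such $k$, the set splits into classes of diameter at most $2^k$ that are more than $2^{k+3}$ apart. In a charged polymer one of these classes is charged. It is a shell of $b$ whenever $2^{k+3}\le D$. Now (A3) gives (e).

(f) Apply the same splitting to $\gamma-\gamma'$. If all classes are neutral, then either $\max(r,r')\le2^k$ or $h\le2^k$. For a near pair there is thus a shell for all but a bounded number of the $k$ with $2^k<h/10$. Now use (A3). For a far pair, (A2) gives $|Q'(\gamma,\gamma')|\le Crr'/h^2\le C$. ∎

## APPENDIX B: THE TAIL OF THE DIPOLE WEIGHT

We prove Proposition 3.

### 1. The constant $\mathcal R$

Since $s\nu\ge1/2$,
$$\mathbb E\min(e^{X_a},e)^\nu\le e^{\nu/2}\,\mathbb Ee^{\nu X_a/2}=e^{\nu/2}e^{-s\nu^2G(a)/4}\le C(1+|a|)^{-\pi K\nu/4}.$$
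Both $K$ and $K\nu\ge1/(2g)$ are large. By Minkowski's inequality if $\nu\ge1$, and by subadditivity otherwise,
$$\mathbb E\Big(\sum_a\min(e^{X_a},e)\Big)^\nu<\infty. \tag{B1}$$
Thus $\mathcal R<\infty$, and $X_a\to-\infty$ almost surely. In particular $\max_{a\ne0}X_a$ is attained, and it is almost surely nonzero.

Subtracting a constant from all $X_a$ with $a\ne0$ is a Cameron–Martin shift. The maximum is therefore negative with positive probability, and $\mathcal R>0$.

### 2. Reduction to peaks

Call $\gamma\in\mathcal D_B$ a *peak at level $t$* if two conditions hold among the $\gamma'\in\mathcal D_B$ with $h\le\lambda$: the dipole $\gamma$ has the largest $u$, and $\sum w_{\gamma'}>t$. Let $N_t$ be the number of peaks. A peak satisfies $u_\gamma\ge t/(C\lambda^4)$.

By Lemma 2 with $q=\nu$, the expected number of $t$-heavy pairs with $h>\lambda$ is $o(D^2t^{-\nu})$. Two distinct peaks almost surely form such a pair, and a single peak implies $W_B>t$.

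Conversely, suppose that $W_B>t(1+1/\lambda)$ and that there is no such pair. The dipoles at $h>\lambda$ from the heaviest one then have total weight at most $Ct\lambda^{-2}$. Hence the heaviest dipole is a peak. It follows that
$$\mathbb P\big(W_B>t(1+1/\lambda)\big)-o(D^2t^{-\nu})\le\mathbb EN_t\le\mathbb P(W_B>t)+o(D^2t^{-\nu}).$$
It therefore suffices to show that $\mathbb EN_t=(\mathcal C+o(1))D^2t^{-\nu}$, uniformly for $z^{-0.95}\le t\le z^{-2}$.

### 3. The probability of a peak

Let $\mathbb P_\gamma$ be the law tilted by $u_\gamma^\nu/\mathbb Eu_\gamma^\nu$. The tilt shifts $V'$ by $s\nu Q'\gamma$. Under $\mathbb P_\gamma$, the variable $v=\ln u_\gamma$ is Gaussian with mean $\sigma A$ and variance $2sA$, where $A=Q'(\gamma)/2\le C\lambda$. We have
$$\mathbb EN_t=\sum_{\gamma\in\mathcal D_B}\mathbb Eu_\gamma^\nu\ \mathbb E_\gamma\big[e^{-\nu v};\ \gamma\text{ is a peak}\big].$$

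On a peak, $e^{-\nu v}\le C\lambda^{4\nu}t^{-\nu}$. Also $\sum_\gamma\mathbb Eu_\gamma^\nu\le C\lambda D^2$. We may therefore discard any event whose $\mathbb P_\gamma$-probability is smaller than every power of $1/\lambda$. In particular we may assume $|v-\sigma A|\le\lambda^{2/3}$. Because of the factor $e^{-\nu v}$, we may also assume $|v-\ln t|\le\lambda^{2/3}$.

The length of $\gamma$ then satisfies $\ln r=(1+o(1))\ln t/(2\pi K\sigma)$. So $r$ exceeds a positive power of $1/z$, and $r\le D^{1/4}$ by (3.2). We discard the $O(D^{3/2})$ anchors that lie within distance $D^{1/2}$ of the edge of the region allowed to special dipoles. For each remaining $\gamma=\delta_x-\delta_y$, all the dipoles $\gamma'=\delta_{x+a}-\delta_{y+a'}$ with $|a|,|a'|\le\lambda$ are special.

Consider the Gaussian vector $\big(\ln(u_{\gamma'}/u_\gamma)\big)_{a,a'}$ under $\mathbb P_\gamma$. Let $X,X'$ be independent copies of the field of Section II. By (A1) and the asymptotics of $G$, the mean and covariance of this vector agree with those of $X_a+X'_{a'}$ up to a positive power of $z$. Its dimension is $O(\lambda^4)$. The two vectors can therefore be coupled to within $o(1)$ in every coordinate, outside a negligible event.

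Each coordinate has covariance $O(\ln\lambda)$ with $v$, while $v$ has variance of order $\lambda$. By Gaussian regression, conditioning on an allowed value of $v$ moves each coordinate by only $O(\lambda^{-1/3}\ln\lambda)$, again outside a negligible event.

Put $\Sigma=\sum_{|a|\le\lambda}\xi_ae^{X_a}$, and let $\Sigma'$ be the corresponding sum for $X'$ with independent fugacities. Given $v$, the probability of a peak lies, up to a negligible error, between the probabilities of the two events
$$e^v\,\Sigma\,\Sigma'>t(1\mp o(1)),\qquad X_a,\,X'_a\le\pm o(1)\quad\text{for all }0<|a|\le\lambda. \tag{B2}$$
These events do not depend on $\gamma$.

### 4. The sum over dipoles

Let $n_A(v)$ be the Gaussian density of $v$. We have $\mathbb Eu_\gamma^\nu=(1+o(1))e^{-2c_0}|x-y|_2^{-2}$ and $dA=2\pi K\,d\ln r$. There are $(1+o(1))D^2$ remaining anchors. Uniformly in the allowed values of $v$,
$$\sum_\gamma\mathbb Eu_\gamma^\nu\,n_A(v)=(1+o(1))\,D^2\,\frac{e^{-2c_0}}K\int n_A(v)\,dA=(1+o(1))\,D^2\,\frac{e^{-2c_0}}{K\sigma}.$$
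The integral of $e^{-\nu v}$ over $v>\ln(t/\Sigma\Sigma')$ equals $(\Sigma\Sigma'/t)^\nu/\nu$. On the events (B2) we have $\Sigma\Sigma'\le C\lambda^4$, so the restriction $|v-\ln t|\le\lambda^{2/3}$ changes this integral by $o(t^{-\nu})$.

By (B1) and dominated convergence, the expectation of $(\Sigma\Sigma')^\nu$ on the second condition in (B2) tends to $\mathcal R^2$, for either sign. Hence
$$\mathbb EN_t=(1+o(1))\,\frac{e^{-2c_0}\,\mathcal R^2}{K\sigma\nu}\,D^2\,t^{-\nu}.\qquad∎$$
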